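# A short proof of global sonic–supersonic flow in a straight divergent nozzle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian, Wang and Zhang proved that a sonic inlet close to a circular arc generates a unique global supersonic potential flow in a straight divergent nozzle, with weighted $C^{1,1}$ estimates. We give a short, self-contained proof. Existence and all the estimates follow from one maximum principle for the linear hodograph equation. Uniqueness follows from one relative entropy identity. The proof needs no smallness: it covers inlets of arbitrary positive curvature, improves the downstream estimates, and gives uniqueness among all weak solutions.

## 1. The problem and the result

### 1.1 The problem

Fix $\gamma>1$, $R_0>0$ and $\theta_0\in(0,\pi/2)$, and put
$$
c_*=\sqrt{\tfrac2{\gamma+1}},\quad c^*=\sqrt{\tfrac2{\gamma-1}},\quad \rho(q)=\Big(1-\tfrac{\gamma-1}2q^2\Big)^{\frac1{\gamma-1}},\quad j=c_*\rho(c_*),\quad y_0=R_0\sin\theta_0 .
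$$
The nozzle $\Omega\subset\mathbb R^2=\mathbb C$ lies to the right of the inlet $x=g(y)$, $|y|\le y_0$, and between the walls $\{re^{\pm i\theta_0}:r\ge R_0\}$. The normal angle and the curvature of the inlet are
$$
\Theta=-\arctan g',\qquad \kappa=(\sin\Theta)'=-g''(1+g'^2)^{-3/2}.
$$
As in [QWZ], we assume throughout that
$$
g\in C^4([-y_0,y_0]),\qquad g(\pm y_0)=R_0\cos\theta_0,\qquad \Theta(\pm y_0)=\pm\theta_0,\qquad \kappa'(\pm y_0)=0. \tag{1}
$$
We seek the potential $\phi$ of a flow that enters normally at sonic speed:
$$
\begin{gathered}
\operatorname{div}\big(\rho(|\nabla\phi|)\nabla\phi\big)=0,\quad |\nabla\phi|>c_*\quad\text{in }\Omega,\\
\phi=0,\quad \nabla\phi=c_*e^{i\Theta}\quad\text{on the inlet},\qquad \partial_\nu\phi=0\quad\text{on the walls}.
\end{gathered}\tag{2}
$$

The main theorem is stated with the potential $\varphi$ and the stream function $\psi$ as coordinates. On the inlet, $\psi=\int_{-y_0}^y j\,dy/\cos\Theta$ ranges over an interval $[0,m]$. Let $\theta_{\rm in}(\psi)$ denote $\Theta$ as a function of $\psi$, and set
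$$
h=\theta_{\rm in}'=\kappa/j,\qquad S=(0,\infty)\times(0,m).
$$
Replace the speed $q\in[c_*,c^*)$ by $u\in[0,\infty)$, and define $k$ on $(0,\infty)$, through
$$
u=-A(q)=\int_{c_*}^q\frac{\frac{\gamma+1}2s^2-1}{s\,\rho(s)^\gamma}\,ds,\qquad k(u)=\frac{\rho(q)^{\gamma+1}}{\frac{\gamma+1}2q^2-1}. \tag{3}
$$
In the notation of [QWZ], $u=-Q$ and $k(u)=b(Q)$. The problem is
$$
u_{\varphi\varphi}=(k(u)u_\psi)_\psi\ \text{ in }S,\qquad u=0,\ u_\varphi=h\ \text{ on }\varphi=0,\qquad u_\psi=0\ \text{ on }\psi=0,m. \tag{4}
$$
A *weak solution* of (4) is a function $u\in C^{0,1}_{\rm loc}(\bar S)$ with $u(0,\cdot)=0$ such that
$$
\iint_S\big(u_\varphi\xi_\varphi-k(u)u_\psi\xi_\psi\big)\,d\varphi\,d\psi+\int_0^m h(\psi)\,\xi(0,\psi)\,d\psi=0\qquad\text{for all }\xi\in C^1_c(\bar S). \tag{5}
$$
So that (5) makes sense, it is understood that $u>0$ in $S$ and $k(u)u_\psi\in L^1_{\rm loc}(\bar S)$.

### 1.2 Previous results

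Bers [B] used the hodograph plane to continue a flow locally across a sonic curve, without walls. Wang and Xin [WX] characterized the strictly supersonic inlet data that give a global smooth flow in a straight nozzle. Global sonic–supersonic flows in other configurations were constructed by Lai [L] and Wang [W]. For the present problem, the best result we know is the following.

**Theorem A** (Qian, Wang and Zhang [QWZ, Theorems 1.4–1.6]). *Let $\mu_0=1/(jR_0)$ and $\sigma=\|\sin\Theta-y/R_0\|_{C^3([-y_0,y_0])}$. If $\sigma\le\sigma_1^*(\gamma,R_0)$, then (4) has a weak solution $u\in C^{1,1}_{\rm loc}(\bar S)$ with*
$$
|u-\mu_0\varphi|\le C\sigma\varphi,\qquad |u_\varphi-\mu_0|\le C\sigma .
$$
*Its other derivatives are bounded by $C\sigma$ times the following weights, where $C$ and $\zeta\in(0,1)$ depend only on $\gamma$ and $R_0$.*

| | $u_\psi$ | $u_{\varphi\varphi}$ | $u_{\varphi\psi}$ | $u_{\psi\psi}$ |
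|---|---|---|---|---|
| $\varphi\le\zeta$ | $\varphi$ | $\varphi^{1/2}$ | $1$ | $\varphi$ |
| $\varphi>\zeta$ | $\varphi^{(\gamma+1)/2}$ | $\varphi^{-1}$ | $\varphi^{(\gamma-1)/2}$ | $\varphi^{\gamma}$ |

*If also $\sigma\le\sigma_2^*(\gamma,R_0,m)$, then $u$ is the only weak solution obeying these bounds on the first derivatives. In that case (2) has exactly one solution $\phi\in C^1(\bar\Omega)\cap C^{2,1}_{\rm loc}(\Omega)$ for which $u=-A(|\nabla\phi|)$ obeys the above bounds.*

To our knowledge, the proof in [QWZ] is the only one available. Near the inlet it uses Schauder's fixed point theorem, with estimates along repeatedly reflected characteristics. It continues the solution by the global existence theorem of [WX] and then derives a second family of estimates downstream. Uniqueness comes from a weighted energy estimate in which the errors are absorbed by smallness.

### 1.3 What is new

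Suppose only that $\kappa>0$ on $[-y_0,y_0]$. Then $\theta=\Theta(y)$ parametrizes the inlet by $I=[-\theta_0,\theta_0]$. Define
$$
f(\theta)=j/\kappa=1/h .
$$
By (1), $f\in C^2(I)$ and $f'(\pm\theta_0)=0$. Writing $\|\cdot\|$ for the supremum norm, let $\delta=\max(\|f'\|,\|f''\|)$. Choose $L$ with $L^{-1}\le f\le L$ and $\delta\le L$.

**Theorem 1.** *Assume (1) and $\kappa>0$ on $[-y_0,y_0]$.*

**(a)** *Problem (4) has a weak solution $u\in C^{1,1}_{\rm loc}(\bar S)\cap C^2(S)$. With $C=C(\gamma,L)$, it satisfies throughout $S$*
$$
\min h\le u_\varphi\le\max h, \tag{6}
$$
$$
|u_\psi|+|u_{\psi\psi}|\le C\delta\varphi,\qquad |u_{\varphi\psi}|\le C\delta,\qquad |u_{\varphi\varphi}|\le C\delta\min(\varphi^{1/2},\varphi^{-\gamma}). \tag{7}
$$

**(b)** *Problem (4) has no other weak solution.*

**(c)** *Problem (2) has exactly one solution $\phi\in C^1(\bar\Omega)\cap C^2(\Omega)$ with $|\nabla\phi|<c^*$ on $\bar\Omega$. It lies in $C^3(\Omega)$. Its potential and stream function map $\bar\Omega$ diffeomorphically onto $\bar S$, and in these coordinates $-A(|\nabla\phi|)=u$.*

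**Corollary 2.** *Theorem A holds with $\sigma_1^*=\sigma_2^*=1/(2R_0)$ and any fixed $\zeta\in(0,1)$.*

*Proof.* Each of $|\kappa-1/R_0|$, $|\kappa'|$, $|\kappa''|$ is at most $\sigma$, so $\frac1{2R_0}\le\kappa\le\frac3{2R_0}$. Since $dy/d\theta=\cos\theta/\kappa$,
$$
f'=-\frac{j\kappa'}{\kappa^3}\cos\theta,\qquad f''=\frac{j\kappa'}{\kappa^3}\sin\theta-\frac{j(\kappa\kappa''-3\kappa'^2)}{\kappa^5}\cos^2\theta .
$$
Hence $\delta\le C(\gamma,R_0)\,\sigma$, and $L$ can be chosen depending only on $\gamma$ and $R_0$.

By (6), $|u_\varphi-\mu_0|\le\sigma/j$, and integration gives $|u-\mu_0\varphi|\le\sigma\varphi/j$. The first row of the table is contained in (7). So is the second, after multiplying $C$ by $\zeta^{1-\gamma}$, because $\gamma>1$. Finally, the bounds of Theorem A make $u$ positive and locally bounded, so its uniqueness classes are contained in those of (b) and (c). ∎

The main contribution is the proof. It treats the whole nozzle at once, with no nonlinear iteration, continuation argument or tracking of reflections. It also removes the smallness assumption, strictly improves all four downstream exponents, and drops the a priori bounds from the uniqueness statement.

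**Sources of the ideas.** The hodograph method goes back to Chaplygin, and its use for sonic Cauchy data to Bers [B]. Maximum principles of the type used in Lemma 3 are classical [ANP, We, P]. Inequality (10) is the hodograph form of the invariant regions for derivatives of Riemann invariants found in [WX], [C] and [QWZ, §3]. The point here is that in the hodograph plane this inequality holds from the sonic line onward, and that it can be applied to $\theta$-derivatives, because the equation is linear and translation invariant. Relative entropy is due to Dafermos [Da] and DiPerna [Di], and its favourable sign for rarefactions is well known (see, for example, [FK]). No result from these papers is used below.

### 1.4 The coefficient

Parts (a) and (b) use only the following properties of the smooth function $k$, where $C=C(\gamma)$:
$$
k>0,\qquad k'<0,\qquad uk(u)\le C\min(u^{1/2},u^{-\gamma}),\qquad u|k'(u)|\le Ck(u). \tag{8}
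$$
The signs are clear from (3). For the bounds, let $d$ be the distance from $q$ to $\{c_*,c^*\}$. By (3),

- as $q\to c_*$, we have $du/dq\asymp d$, $\ u\asymp d^2$ and $k\asymp d^{-1}$;
- as $q\to c^*$, we have $du/dq\asymp d^{-\gamma/(\gamma-1)}$, $\ u\asymp d^{-1/(\gamma-1)}$ and $k\asymp d^{(\gamma+1)/(\gamma-1)}$.

At both ends, the $q$-derivatives of $\log u$ and $-\log k$ are comparable to $1/d$. This proves (8). In particular, $k$ is integrable at $0$ and $u^2k$ is bounded.

## 2. A linear lemma

Let $H=[0,\infty)\times I$, with coordinates $(u,\theta)$.

**Lemma 3.** *Let $f\in C^2(I)$ with $f'(\pm\theta_0)=0$. There is $\Phi\in C^2(H)$ with*
$$
\Phi_{uu}=k(u)\Phi_{\theta\theta}\ \ (u>0),\qquad \Phi(0,\cdot)=0,\qquad \Phi_u(0,\cdot)=f,\qquad \Phi_\theta(\cdot,\pm\theta_0)=0, \tag{9}
$$
*such that, for $u>0$,*
$$
\min f\le P_\pm:=\Phi_u\pm\sqrt k\,\Phi_\theta\le\max f, \tag{10}
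$$
$$
|\Phi_{u\theta}|\le\|f'\|,\qquad |\Phi_\theta|\le u\|f'\|,\qquad |\Phi_{\theta\theta}|\le u\|f''\|. \tag{11}
$$

*Proof.* **Trigonometric data.** First ignore the condition at $\pm\theta_0$, and let $f=\sum a_\lambda e^{i\lambda\theta}$ be any real trigonometric polynomial of period $4\theta_0$, with extrema and norms taken over $\mathbb R$. Since $k$ is integrable at $0$, the linear initial value problem
$$
Y''+\lambda^2k(u)Y=0,\qquad Y(0)=0,\qquad Y'(0)=1
$$
has a unique solution $Y_\lambda\in C^1[0,\infty)\cap C^2(0,\infty)$. As $u\to0$ we have $Y_\lambda=O(u)$, so $kY_\lambda$ and $\sqrt k\,Y_\lambda$ tend to $0$ by (8). Thus
$$
\Phi=Ef:=\sum a_\lambda Y_\lambda(u)e^{i\lambda\theta}
$$
is $C^2$ on $[0,\infty)\times\mathbb R$ and satisfies the equation and initial conditions in (9). The functions $P_\pm$ extend continuously to $u=0$, where they equal $f$.

**The maximum principle.** The equation gives
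$$
(\partial_u\mp\sqrt k\,\partial_\theta)P_\pm=\pm\frac{k'}{2\sqrt k}\,\Phi_\theta=\frac{k'}{4k}(P_\pm-P_\mp),
$$
that is,
$$
(\partial_u\mp\sqrt k\,\partial_\theta)\big(k^{-1/4}P_\pm\big)=(k^{-1/4})'\,P_\mp,\qquad\text{where }(k^{-1/4})'>0. \tag{12}
$$
We claim that $f>0$ implies $P_\pm>0$. Otherwise, by periodicity, there is a first $u_1>0$ at which one of them, say $P_+$, has a zero $(u_1,\theta_1)$. Follow the curve $d\theta/du=-\sqrt k$ that ends at this point. By (12), $k^{-1/4}P_+$ is positive and increasing along it for $0<u<u_1$. It therefore cannot vanish at $u_1$, which proves the claim.

Now $E$ is linear and $E1=u$. Applying the claim to $f-\min f+\varepsilon$ and to $\max f-f+\varepsilon$, and letting $\varepsilon\downarrow0$, gives (10).

**Derivatives.** Averaging the two signs in (10) gives $|\partial_uEf|\le\|f\|$, and hence $|Ef|\le u\|f\|$. Since $\partial_\theta Ef=E(f')$, these bounds applied to $f'$ and $f''$ give (11). The equation then gives $|\Phi_{uu}|\le uk\,\|f''\|$. So for every $N$,
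$$
\|Ef\|_{C^2([0,N]\times\mathbb R)}\le C_N\|f\|_{C^2}. \tag{13}
$$

**General data.** Extend $f$ by even reflection across $\pm\theta_0$. The extension has period $4\theta_0$, and it is $C^2$ because $f'(\pm\theta_0)=0$. Its Fejér means $f_n$ converge to it in $C^2$. They are linear combinations of the functions $\cos\frac{\ell\pi(\theta+\theta_0)}{2\theta_0}$, $\ell=0,1,2,\dots$, so $\partial_\theta Ef_n=0$ at $\theta=\pm\theta_0$. By (13), $Ef_n$ converges in $C^2$ on bounded subsets of $H$. The limit satisfies (9)–(11). ∎

## 3. Existence and estimates: proof of Theorem 1(a)

We solve the first-order system
$$
u_\varphi=\theta_\psi,\qquad \theta_\varphi=k(u)u_\psi, \tag{14}
$$
with boundary values
$$
u=0,\ \ \theta=\theta_{\rm in}\ \text{ on }\varphi=0,\qquad \theta=-\theta_0\ \text{ on }\psi=0,\qquad \theta=\theta_0\ \text{ on }\psi=m. \tag{15}
$$

**The hodograph map.** Take $\Phi$ from Lemma 3 with $f=j/\kappa$, and put
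$$
\Psi(u,\theta)=\int_{-\theta_0}^\theta\Phi_u(u,s)\,ds .
$$
Then $\Psi\in C^1(H)$, and by (9),
$$
\Psi_\theta=\Phi_u,\qquad \Psi_u=k\Phi_\theta .
$$
Here $k\Phi_\theta$ extends continuously by $0$ to $u=0$, by (8) and (11). These formulas show that $\Psi$ is $C^2$ for $u>0$.

Since $f=1/h$, the function $\Psi(0,\cdot)$ is the inverse of $\theta_{\rm in}$. Since $\Psi_u=0$ at $\theta=\pm\theta_0$, it follows that $\Psi(u,-\theta_0)=0$ and $\Psi(u,\theta_0)=m$ for all $u$. By (10),
$$
L^{-1}\le\Phi_u\le L,\qquad L^{-1}u\le\Phi\le Lu,\qquad J:=\frac{\partial(\Phi,\Psi)}{\partial(u,\theta)}=\Phi_u^2-k\Phi_\theta^2=P_+P_-\ge L^{-2}. \tag{16}
$$

**Global inversion.** By (16), for each $\varphi\ge0$ the level set $\{\Phi=\varphi\}$ is a $C^1$ graph over $\theta\in I$. Along it,
$$
\frac{d\Psi}{d\theta}=\Psi_\theta-\Psi_u\frac{\Phi_\theta}{\Phi_u}=\frac J{\Phi_u}>0,
$$
so $\Psi$ increases from $0$ to $m$. Thus $(\Phi,\Psi):H\to\bar S$ is a bijection. By (16) it is proper and its Jacobian never vanishes. Its inverse $(u,\theta)$ is therefore $C^1$ on $\bar S$ and $C^2$ in $S$.

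Inverting the Jacobian matrix gives
$$
u_\varphi=\theta_\psi=\frac{\Phi_u}J=\frac12\Big(\frac1{P_+}+\frac1{P_-}\Big),\qquad u_\psi=-\frac{\Phi_\theta}J,\qquad \theta_\varphi=-\frac{k\Phi_\theta}J. \tag{17}
$$
So (14) and (15) hold, and eliminating $\theta$ gives the equation in (4). Moreover $u_\varphi=\theta_{\rm in}'=h$ on $\varphi=0$, and $u_\psi=0$ on $\psi=0,m$ by (9). As $u_\varphi$ and $k(u)u_\psi$ are continuous on $\bar S$, integration by parts gives (5).

**Estimates.** From now on $C=C(\gamma,L)$, and we use $\delta\le L$ freely. Formulas (17), with (10), (11) and (16), give (6) and $|u_\psi|\le C\delta u$.

For any function $F(u,\theta)$, the chain rule now gives
$$
|\partial_\psi F|=|F_uu_\psi+F_\theta\theta_\psi|\le C\big(u|F_u|+|F_\theta|\big).
$$
Use (8), (11) and $|\Phi_{uu}|\le\delta uk$, and recall that $u^2k$ is bounded. We obtain
$$
|\partial_\psi\Phi_u|\le C\delta(u^2k+1)\le C\delta,\qquad |\partial_\psi\Phi_\theta|\le C\delta u,\qquad |\partial_\psi k|\le Ck,
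$$
and hence
$$
|\partial_\psi J|=\big|2\Phi_u\,\partial_\psi\Phi_u-2k\Phi_\theta\,\partial_\psi\Phi_\theta-\Phi_\theta^2\,\partial_\psi k\big|\le C\delta+C\delta^2u^2k\le C\delta .
$$
Differentiating (17) in $\psi$, and then using the equation in (4), gives
$$
|u_{\varphi\psi}|\le C\delta,\qquad |u_{\psi\psi}|\le C\delta u,\qquad |u_{\varphi\varphi}|=|ku_{\psi\psi}+k'u_\psi^2|\le C\delta\,uk(u).
$$
Since $L^{-1}\varphi\le u\le L\varphi$, these bounds and (8) prove (7). The second derivatives are bounded on bounded subsets of the convex set $S$, so $u\in C^{1,1}_{\rm loc}(\bar S)$. ∎

## 4. Uniqueness: proof of Theorem 1(b)

Let $(u,\theta)$ be the solution just constructed.

**Lemma 4.** *Let $(v,\vartheta)$ be continuous on $\bar S$ and locally Lipschitz in $S$, with $v>0$ in $S$. If $(v,\vartheta)$ satisfies (14) almost everywhere and satisfies (15), then $(v,\vartheta)=(u,\theta)$.*

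*Proof.* By (8), $B(s)=\int_0^sk$ is continuous, strictly increasing and concave on $[0,\infty)$. So
$$
\eta=\tfrac12(\vartheta-\theta)^2+\int_u^v\big(B(s)-B(u)\big)\,ds
$$
is nonnegative, and it vanishes only where $(v,\vartheta)=(u,\theta)$. By the second equation of (14), almost everywhere in $S$,
$$
\eta_\varphi=(\vartheta-\theta)\big(B(v)-B(u)\big)_\psi+\big(B(v)-B(u)\big)v_\varphi-B'(u)(v-u)u_\varphi .
$$
By the first equation, $v_\varphi=u_\varphi+(\vartheta-\theta)_\psi$. Therefore
$$
\eta_\varphi-\Big[(\vartheta-\theta)\big(B(v)-B(u)\big)\Big]_\psi=u_\varphi\Big[B(v)-B(u)-B'(u)(v-u)\Big]\le0,
$$
because $u_\varphi>0$ and $B$ is concave.

Integrate over $[\varepsilon,N]\times[\varepsilon,m-\varepsilon]$ and let $\varepsilon\downarrow0$. By continuity and (15), the terms from the inlet and the walls tend to zero. Thus $\int_0^m\eta(N,\psi)\,d\psi\le0$ for every $N>0$, and so $\eta\equiv0$. ∎

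Now let $v$ be any weak solution of (4). It remains to supply its flow angle $\vartheta$.

By (5), the form $k(v)v_\psi\,d\varphi+v_\varphi\,d\psi$ is closed in $S$ in the sense of distributions. Its coefficients are locally bounded in $S$, so it equals $d\vartheta$ for a locally Lipschitz $\vartheta$. Thus $(v,\vartheta)$ satisfies (14).

On $(0,N)\times(0,m)$, the derivative $\vartheta_\psi$ is bounded and $\vartheta_\varphi$ is integrable. Hence the functions $\vartheta(\varphi,\cdot)$, $0<\varphi<N$, are equi-Lipschitz and depend uniformly continuously on $\varphi$ in $L^1(0,m)$. Being equi-Lipschitz, they also do so in the supremum norm. So $\vartheta$ extends continuously to $\bar S$.

Put $w=\vartheta-\theta$ and subtract the identities (5) for $v$ and $u$. For every $\xi\in C^2_c(\bar S)$, Green's formula gives
$$
0=\iint_S(w_\psi\xi_\varphi-w_\varphi\xi_\psi)\,d\varphi\,d\psi=-\int_{\partial S}w\,d\xi .
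$$
Hence $w$ is constant on each side of $S$, and by continuity on all of $\partial S$. Subtract this constant from $\vartheta$. Then $(v,\vartheta)$ satisfies (15), and Lemma 4 gives $v=u$. ∎

## 5. The physical plane: proof of Theorem 1(c)

Regard $q$ and $\rho$ as functions of $u$. They are continuous on $[0,\infty)$ and smooth on $(0,\infty)$. From (3) and $d\rho/dq=-q\rho^{2-\gamma}$,
$$
\frac d{du}\frac1{\rho q}=\frac1q,\qquad \frac d{du}\frac1q=-\frac k{\rho q}.
$$
For any pair $(u,\theta)\in C^1(S)$ with $u>0$, define
$$
\omega=e^{i\theta}\Big(\frac{d\varphi}q+\frac{i\,d\psi}{\rho q}\Big).\qquad\text{Then}\qquad d\omega=e^{i\theta}\Big(\frac{ku_\psi-\theta_\varphi}{\rho q}+i\,\frac{u_\varphi-\theta_\psi}q\Big)\,d\varphi\wedge d\psi .
$$
So $\omega$ is closed exactly when (14) holds.

**Existence.** For the solution of Section 3, define $z:\bar S\to\mathbb C$ by $dz=\omega$ and $z(0,0)=R_0e^{-i\theta_0}$. Then $z\in C^1(\bar S)\cap C^3(S)$, with Jacobian $1/(\rho q^2)>0$. The map $z$ is proper, because $\operatorname{Re}z_\varphi\ge\cos\theta_0/c^*$.

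By (15), $dz=(g'(y)+i)\,dy$ on $\varphi=0$, and $dz=e^{\mp i\theta_0}d\varphi/q$ on $\psi=0$ and $\psi=m$ respectively. So $z$ maps $\partial S$ homeomorphically onto $\partial\Omega$.

Let $p\notin\partial\Omega$. Since the Jacobian is positive, the number of preimages of $p$ equals the winding number about $p$ of the image of $\partial([0,N]\times[0,m])$, for large $N$. The image of the side $\varphi=N$ lies to the right of $p$, so this number is $1$ if $p\in\Omega$ and $0$ if $p\notin\bar\Omega$. As $z$ is open on $S$, no point of $S$ maps to $\partial\Omega$. Thus $z:\bar S\to\bar\Omega$ is a $C^1$ diffeomorphism.

Its inverse $(\phi,\psi)$ lies in $C^1(\bar\Omega)\cap C^3(\Omega)$. The relation $dz=\omega$ is equivalent to
$$
\nabla\phi=qe^{i\theta},\qquad \nabla\psi=i\rho\,\nabla\phi. \tag{18}
$$
The second identity gives $\operatorname{div}(\rho\nabla\phi)=0$. The first, with (15) and $u>0$ in $S$, gives the remaining conditions in (2).

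**Uniqueness.** Let $\tilde\phi$ be any solution in the class of (c), with speed $\tilde q$. Define its stream function $\tilde\psi$ by the second identity in (18), with $\tilde\psi=0$ on the lower wall. Then $\tilde\psi$ takes the values prescribed in §1.1 on the inlet, and equals $m$ on the upper wall. The map $G=(\tilde\phi,\tilde\psi)$ has Jacobian $\rho(\tilde q)\tilde q^2>0$ on $\bar\Omega$. So near every point of $\bar\Omega$ it is the restriction of a $C^1$ diffeomorphism.

From each inlet point, follow the level curve of $\tilde\psi$, parametrized by $\tilde\phi$. The two extreme curves are the walls. The others cannot reach a wall, where $\tilde\psi\in\{0,m\}$, and cannot return to the inlet, where $\tilde\phi=0$. All are traversed at speed $1/\tilde q\le1/c_*$, so they exist for all $\varphi\ge0$.

This defines $\tilde z:\bar S\to\bar\Omega$ with $G\circ\tilde z=\mathrm{id}$. Covering a compact arc of each curve by finitely many neighbourhoods on which $G$ is invertible shows that $\tilde z$ agrees locally with an inverse of $G$. Hence $\tilde z\in C^1(\bar S)\cap C^2(S)$.

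On $\bar S$ write $\nabla\tilde\phi\circ\tilde z=\tilde qe^{i\vartheta}$, with $\vartheta$ continuous and $\vartheta(0,0)=-\theta_0$, and put $v=-A(\tilde q)$. The boundary conditions in (2) and continuity give (15) for $(v,\vartheta)$. By (18), $d\tilde z$ is the form $\omega$ built from $(v,\vartheta)$. This form is therefore closed, so (14) holds.

Lemma 4 gives $(v,\vartheta)=(u,\theta)$, and hence $\tilde z=z$. Since $z$ maps onto $\bar\Omega$, we conclude that $G=z^{-1}$ and $\tilde\phi=\phi$. ∎
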